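\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\bP}{\mathbb P}
\newcommand{\bC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\End}{\operatorname{End}}

\title[Symmetric powers and Ulrich bundles]{Symmetric powers and Ulrich bundles\\ on ruled surfaces over arbitrary curves}
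\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J60; Secondary 14H60, 14J26}
\keywords{Ulrich bundle, geometrically ruled surface, theta divisor.}

\begin{document}

\begin{abstract}
Let $S$ be a geometrically ruled surface with invariant $e\le0$ over a curve of genus $g\ge2$, polarized by a very ample divisor of degree $a$ on the fibres. Ulrich line bundles on $S$ can exist only if $(a-1)e$ is even, and we ask whether this is the only obstruction. We prove that it is, for every surface, when $a\le5$. For arbitrary $a$ and over every curve, we show that the possible exceptions have codimension at least $g$ in the moduli space of rank two bundles. As a consequence we find the minimal rank of an Ulrich bundle, for all polarizations, on the very general surface with any prescribed base curve and any prescribed negative invariant.
\end{abstract}

\maketitle

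\section{Introduction}

Let $S$ be a smooth projective surface and $h$ a very ample divisor on it. A vector bundle $\cF$ on $S$ is \emph{Ulrich with respect to $\cO_S(h)$} if $\cF(-h)$ and $\cF(-2h)$ have no cohomology. It is \emph{special} if moreover it has rank $2$ and determinant $\cO_S(3h+K_S)$. Ulrich line bundles give determinantal expressions for the Chow form of $S$, and special Ulrich bundles give pfaffian ones (see \cite{ESW}).

\medskip

Let $C$ be a curve of genus $g$ and $\pi\colon S=\bP(\cE)\to C$ a geometrically ruled surface. We take $\cE$ normalized and write $e=-\deg\cE$ for the invariant of $S$. Thus $e\ge-g$, and $\cE$ is semistable (resp.\ stable) exactly when $e\le0$ (resp.\ $e<0$). A polarization has the form $h=aC_0+\mathfrak bf$, where $C_0$ is the tautological divisor and $\mathfrak bf$ is the pull-back of a divisor $\mathfrak b$ on $C$.

For $a=1$ Ulrich line bundles always exist. For $a\ge2$, Aprodu, Costa and Mir\'o-Roig \cite{ACM} showed that there are none if $e>0$. Aprodu, Casnati, Costa, Mir\'o-Roig and Teixidor i Bigas \cite{ACCMT} proved that they exist if and only if $(a-1)e$ is even and $S^{a-1}\cE$ has a theta divisor. This leads to the following question.

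\begin{question}\label{q}
Assume that $e\le0$ and that $(a-1)e$ is even. Does $S$ carry an Ulrich line bundle with respect to $\cO_S(h)$?
\end{question}

By \cite[Theorem A]{ACCMT} the answer is positive if $e=0$, if $g\le1$, or if $a\le2$. It is also positive for $a=3$ when $g=2$ or $C$ is general. From now on we assume $g\ge2$. Our first result (see Theorem \ref{tSmall}) reaches $a=5$ with no hypothesis on the curve or on the bundle.

\medbreak
\noindent{\bf Theorem A.}
{\it Let $S$ be any geometrically ruled surface over any curve of genus $g\ge2$, and let $h=aC_0+\mathfrak bf$ be very ample with $2\le a\le5$. Then $S$ carries an Ulrich line bundle with respect to $\cO_S(h)$ if and only if $e\le0$ and $(a-1)e$ is even.}
\medbreak

The significant cases are $a=4$ and $a=5$, because semistable bundles of these ranks need not have a theta divisor. The first examples are due to Raynaud \cite{Ra}. Pauly \cite{Pa1} constructed symplectic examples of rank $4$ on every hyperelliptic curve, and in genus $2$ the rank $4$ examples were classified by Hitching \cite{Hi} and Pauly \cite{Pa2}. We show that a symmetric cube is never such an example, and that every stable orthogonal bundle of rank $5$ has a theta divisor.

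\medskip

For arbitrary $a$, \cite[Theorem B]{ACCMT} provides some surface with an Ulrich line bundle for each admissible triple $(a,g,e)$. The proof treats a general bundle and, when $e$ is odd, only a general curve. After \cite[Proposition 3.10]{ACCMT} the authors suggest that the restriction on the curve should be unnecessary. We prove this, and we also bound the size of the exceptional set (see Theorem \ref{tCodim} and Corollary \ref{cStrata}). Let $U(2,d)$ be the moduli space of semistable bundles of rank $2$ and degree $d$ on $C$. For $-g\le e<0$, let $U_e\subseteq U(2,-e)$ be the irreducible locus of bundles whose ruled surface has invariant $e$.

\medbreak
\noindent{\bf Theorem B.}
{\it Let $C$ be any curve of genus $g\ge2$. Let $-g\le e<0$ and $a\ge2$, with $(a-1)e$ even. There is a closed subset $\Sigma\subseteq U(2,-e)$, of codimension at least $g$ if $e$ is odd and at least $g+1$ if $e$ is even, such that for $\cE\notin\Sigma$ the surface $\bP(\cE)$ carries Ulrich line bundles for every polarization of degree $a$ on the fibres.

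In particular, $\Sigma\cap U_e$ has codimension at least $\min\{1-e,g\}\ge2$ in $U_e$.}
\medbreak

Finally, we turn to the minimal rank of an Ulrich bundle, which is the subject of \cite[Question 1.1 (b)]{ACCMT}. Unlike the rank two result \cite[Theorem 4.1]{ACCMT}, the following statement (see Corollary \ref{cRank}) needs no lower bound on $\deg\mathfrak b$.

\medbreak
\noindent{\bf Theorem C.}
{\it Let $C$ be any curve of genus $g\ge2$, let $-g\le e<0$ and $\cE\in U_e$, and let $h=aC_0+\mathfrak bf$ be very ample on $\bP(\cE)$. Assume that $a\le5$, or that $\cE$ is very general in $U_e$. Then the minimal rank of an Ulrich bundle with respect to $h$ is $1$ if $(a-1)e$ is even, and $2$ otherwise.}
\medbreak

We do not settle Question \ref{q} in full. For $a\ge6$ we do not know whether $\Sigma$ can be taken to be empty, and we know no counterexample.

\medbreak
{\bf Notation:} We work over $\bC$. Curves and surfaces are smooth, projective and connected. Line bundles on $C$ are often written additively, as divisor classes, and $K$ is the canonical class of $C$. We put $J=\Pic^{g-1}(C)$ and denote by $\Theta\subset J$ the divisor of effective classes. If $C$ is hyperelliptic, $\iota$ is its involution and $H$ its $g^1_2$. The value at $z\in C$ of a section of a twist $F(A)$ is regarded as a vector of the fibre $F_z$, defined up to a scalar. We write $u\parallel u'$ when $u$ and $u'$ are linearly dependent.

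\section{Ulrich line bundles on arbitrary ruled surfaces}\label{sSmall}

This section is devoted to Theorem A. We first collect the known results on which it relies.

\begin{definition}
A bundle $F$ on $C$ of integral slope \emph{has a theta divisor} if $H^0(F\otimes L)=0$ for some, hence for the general, line bundle $L$ of degree $g-1-\mu(F)$.
\end{definition}

This property is preserved by twists, and by extensions of bundles of the same slope.

\begin{proposition}[{\cite[Proposition 2.2]{ACCMT}}]\label{pCriterion}
The surface $\bP(\cE)$ carries an Ulrich line bundle with respect to a very ample divisor $aC_0+\mathfrak bf$ if and only if $(a-1)e$ is even and $S^{a-1}\cE$ has a theta divisor.
\end{proposition}

\begin{proposition}[{\cite[Proposition 1.6.2]{Ra}}]\label{pRaynaud}
A semistable bundle of rank at most $2$ and integral slope has a theta divisor.
\end{proposition}

Until the end of Proposition \ref{pFive} we consider a bundle $F$ with the following property.

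\medskip
\begin{itemize}
\item[$(*)$] \emph{$F$ is semistable of rank $r\le5$, has trivial determinant, carries a non-degenerate symmetric or skew form $\langle\ ,\ \rangle\colon F\otimes F\to\cO_C$, and has no theta divisor.}
\end{itemize}
\medskip

As in Raynaud's work \cite{Ra}, we study the cohomology of all the twists of $F$ as a complex on the Jacobian. Fix $x_0\in C$ and let $\cP$ be the Poincar\'e bundle on $C\times J$ which is trivial on $\{x_0\}\times J$. Its restrictions $\cP_z$ to $\{z\}\times J$ lie in $\Pic^0(J)$, and their differences generate this group. Let $\phi\colon\cK^0\to\cK^1$ be a map of vector bundles on $J$ which computes the cohomology of $F\otimes\cP$ along $C$ after any base change. The sheaf $\cA=\ker\phi$ is reflexive of some rank $\delta\ge1$. We put $\cD=(\det\cA)^{-1}$.

Let $\jmath(A)=K-A$. By Serre duality and $F\cong F^*$, the kernel $\cA'$ of the transpose of $\phi$ is $\jmath^*\cA$. There is an open set $J^\circ\subseteq J$, with complement of codimension at least $2$, on which $\cA\subseteq\cK^0$ and $\cA'\subseteq(\cK^1)^*$ are subbundles. Let $T$ be the divisor of the determinant of the induced map $\cK^0/\cA\to(\cA')^\perp$. Its support in $J^\circ$ is the locus where $h^0(F(A))>\delta$. Since $F$ and $\cO_C^{\oplus r}$ have the same class in the Grothendieck group of $C$, we have $\det\cK^1\otimes(\det\cK^0)^{-1}\cong\cO_J(r\Theta)$. Therefore
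\begin{equation}\label{eDet}
\cO_J(r\Theta)\cong\cD\otimes\jmath^*\cD\otimes\cO_J(T).
\end{equation}

\begin{lemma}\label{lClass}
The line bundle $\cD$ is numerically equivalent to $\alpha\Theta$, with $\alpha=1$ or $\alpha=2$.
\end{lemma}
\begin{proof}
General linear forms on the fibres of $F$ at general points $z_1,\dots,z_\delta$ give a generically bijective map $\cA\to\bigoplus\cP_{z_i}$. Hence $\cD\otimes\bigotimes\cP_{z_i}$ is effective. An effective line bundle on an abelian variety is trivial on the identity component of the group of translations which preserve it, and this component depends only on the numerical class. Letting $z_1$ vary, we see that all of $\Pic^0(J)$ is trivial on that component. So the component is a point, and $\cD$ is ample.

Let $\alpha$ be the symmetric endomorphism of the Jacobian which corresponds to the class of $\cD$ (see \cite[\S5.2]{BL}). It is diagonalizable, and its eigenvalues form a Galois-stable set of real algebraic integers. Since $\jmath$ acts trivially on numerical classes, \eqref{eDet} shows that they lie in $(0,5/2]$.

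The polynomial $p(t)=t(t-1)(t-2)^2$ satisfies $|p|<1$ on this interval. Indeed, on $(0,1]$ we have $t(1-t)\le1/4$ and $(2-t)^2<4$. On $[1,2]$ we have $t(2-t)\le1$ and $(t-1)(2-t)\le1/4$. On $[2,5/2]$ it increases from $0$ to $15/16$. Taking norms, we conclude that $p$ vanishes at every eigenvalue. Thus the eigenvalues belong to $\{1,2\}$, and $\alpha-1$ is a symmetric idempotent. A Jacobian is indecomposable as a principally polarized abelian variety, so $\alpha-1$ is $0$ or $1$.
\end{proof}

Let $\Delta\subset C\times C$ be the diagonal. For $L\in\Pic^{g-2}(C)$ we put
$$
\cV_L=p_{2*}\big(p_1^*F(L)\otimes\cO(\Delta)\big).
$$

\begin{lemma}\label{lSection}
We have $\alpha=2$, $r\ge4$ and $\delta=1$, and $H^0(F(L))=0$ for general $L\in\Pic^{g-2}(C)$. In particular $\cA$ is a line bundle, and the tautological section $s$ of $F\otimes\cP\otimes\cA^{-1}$ gives sections $s_A\in H^0(F(A))$, which are non-zero for $A\in J^\circ$. Moreover:
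\begin{enumerate}
\item there is a class $c\in\Pic^1(C)$, which determines $\cA$, such that $\cV_L\cong\cO_C(2L-2K+c)$ for general $L$;
\item $s_A$ vanishes nowhere for general $A\in J$;
\item for all $A\in J$ and $z\in C$,
\begin{equation}\label{eEven}
s_A(z)\parallel s_{K-c+z-A}(z).
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L$ be general. The curve $i_L\colon x\mapsto L+x$ lies in $J^\circ$ and is not contained in $T$. Hence $i_L^*\cA=\ker(i_L^*\phi)$, that is, $\cV_L\cong(i_L^*\cA)(x_0)$. This bundle has rank $\delta$ and degree $\delta-\alpha g$. Taking polar parts along $\Delta$ gives an exact sequence
\begin{equation}\label{ePolar}
0\longrightarrow H^0(F(L))\otimes\cO_C\longrightarrow\cV_L\longrightarrow F(L-K).
\end{equation}
The image of the last map has rank $\rho=\delta-h^0(F(L))$. For general $x$ the pair $(L+x,x)$ is general in $J\times C$. So $\rho$ is the rank of the subsheaf generated by the sections of a general twist $F(A)$, and $\rho\ge1$. As $F(L-K)$ is semistable of slope $-g$, we get
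$$
\delta+\rho g\le\alpha g.
$$
Thus $\alpha=2$ and $\rho=1$, and \eqref{eDet} gives $r\ge4$.

Suppose that $H^0(F(L))\ne0$. Since $\rho=1$, there is then a line subbundle $N\subset F$, independent of $x$, with $H^0(F(L+x))=H^0(N(L+x))$ for general $x$. It follows that $h^0(N(L+x))>h^0(N(L))$ for general $x$, so $h^1(N(L))=0$. This is impossible, because $\deg N(L)\le g-2$. Hence $H^0(F(L))=0$ and $\delta=1$.

Write $\cA=\cO_J(-2\Theta)\otimes\xi$ with $\xi\in\Pic^0(J)$. We have $i_L^*\cO_J(\Theta)=K-L$, while $i_L^*\xi$ is independent of $L$ and determines $\xi$. This proves (1), with $c=x_0+i_L^*\xi$.

The last map in \eqref{ePolar} is now a section of $F(K-c-L)$. Its value at $x$ is $s_{L+x}(x)$, which is non-zero because $H^0(F(L))=0$. Since $K-c-L$ is general in $J$, this section is a multiple of $s_{K-c-L}$. This gives (2). It also gives (3) for general $(A,z)$, and the remaining cases follow by continuity.
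\end{proof}

With $\xi$ as above we have $\jmath^*\xi\cong\xi^{-1}$, so $\cD\otimes\jmath^*\cD\cong\cO_J(4\Theta)$. By \eqref{eDet},
\begin{equation}\label{eT}
T=0\quad\text{if }r=4,\qquad T=\Theta\quad\text{if }r=5.
\end{equation}
We will repeatedly use the fact that $z$ is a base point of $|K+z|$, in the following form:
\begin{equation}\label{eResidue}
\langle u(z),w(z)\rangle=0\quad\text{for }u\in H^0(F(M)),\ w\in H^0(F(K+z-M)).
\end{equation}

\begin{lemma}\label{lOrth}
Let $B$ be general in $J$, or general in $\Theta$. Then $\langle u,s_{B-c+y}\rangle=0$ for all $u\in H^0(F(B))$ and all $y\in C$.
\end{lemma}
\begin{proof}
For general $y$ and $z$, the class $K-B+z-y$ is general in $J$ in both cases. Hence $s_{K-B+z-y}(z)\ne0$. This vector is orthogonal to $u(z)$ by \eqref{eResidue}, and $s_{B-c+y}(z)$ is a multiple of it by \eqref{eEven}. We conclude by continuity in $y$ and $z$.
\end{proof}

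\begin{lemma}\label{lClifford}
Assume that $F$ is stable. Let $B\in J$ be such that $s_{K-B}$ vanishes nowhere and $s_{B-c+y}(y)\ne0$ for general $y$. Let $X\subset F$ be a subbundle of rank $3$ and degree at most $1-g$, in which all the sections $s_{B-c+y}$ take their values.

Then $s_{K-B}$ takes its values in $X$, the curve $C$ is hyperelliptic, and $\det X=2c-H-B$. In particular $\deg X=1-g$.
\end{lemma}
\begin{proof}
Put $L=B-c$. The section $s_{K-B}$ defines a line subbundle $N\subset F(L)$ of class $2B-K-c$, hence of degree $-1$. By \eqref{eEven}, the polar part of $s_{L+y}$ at a general $y$ spans $N_y$. Thus $N\subset X(L)$, and $s_{L+y}$ induces a regular section of $G=X(L)/N$. The coboundary of this section in $H^1(N)=H^0(K-N)^*$ is a non-zero multiple of evaluation at $y$. These functionals span $H^1(N)$, so
$$
h^0(G)\ge h^1(N)=g.
$$
The bundle $G$ has rank $2$ and determinant $\det X+B+K-2c$, of degree at most $2g-4$.

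Let $G_1\subset G$ be a line subbundle with a non-zero section, let $G_2=G/G_1$, and put $d_i=\deg G_i$. The preimage of $G_1$ in $F(L)$ has rank $2$ and degree $d_1-1$. By stability, $0\le d_1\le2g-4$. Clifford's theorem gives $h^0(G_1)\le g-1$. So $G_2$ has a section, and $0\le d_2\le2g-4$. Applying Clifford's theorem to both line bundles,
$$
g\le h^0(G_1)+h^0(G_2)\le\frac{d_1+d_2}2+2\le g.
$$
Hence both attain Clifford's bound, and $d_1+d_2=2g-4$. Neither of them is $K$, and if $g\ge3$ they are not both trivial. Therefore $C$ is hyperelliptic and $\det G=(g-2)H=K-H$.
\end{proof}

We now treat rank $4$. The evaluation sequence in the first step below was used in genus $2$ by Pauly \cite{Pa2}.

\begin{proposition}\label{pFour}
Let $F$ be a stable bundle of rank $4$ satisfying $(*)$. Then $C$ is hyperelliptic, and $\iota$ lifts to an involution $\Phi$ of $F$ such that the form $\langle\,\cdot\,,\Phi\,\cdot\,\rangle$ on $F_w$ is alternating at each Weierstrass point $w$.
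\end{proposition}
\begin{proof}
For general $B$, the subbundle $s_B^\perp\subset F$ has rank $3$ and determinant $-B$. By Lemmas \ref{lOrth} and \ref{lClifford}, $C$ is hyperelliptic and $2c=H$. Consequently $c-y=\iota y-c$, so the curve $\Gamma=\{y-c\mid y\in C\}\subset\Pic^0(C)$ satisfies $\Gamma=-\Gamma$. By Lemma \ref{lOrth} and continuity,
\begin{equation}\label{eGamma}
\langle s_A,s_{A+\gamma}\rangle=0\qquad\text{for all }A\in J,\ \gamma\in\Gamma.
\end{equation}

\smallskip
\emph{Step 1: a family of space curves.}
Let $B$ be general and $W_B=H^0(F(B+c))$. Since $H^0(F(K-c-B))=0$, we have $\dim W_B=4$. The curve $B+\Gamma$ lies in $J^\circ$, and $T=0$. Hence, for every $y\in C$, the elements of $W_B$ vanishing at $y$ form a line $v_B(y)$, spanned by $s_{B+c-y}$. This defines a morphism $v_B$ from $C$ to the space $\bP^3$ of lines in $W_B$.

By \eqref{eResidue} and \eqref{eEven}, the elements of $W_B$ take their values in $s_B^\perp$. Thus evaluation gives isomorphisms
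\begin{equation}\label{eEval}
W_B/v_B(z)\cong s_B(z)^\perp\qquad\text{for all }z\in C.
\end{equation}
The curve $v_B$ spans $\bP^3$. Otherwise \eqref{eEval} would give a surjection $s_B^\perp(B+c)\to\cO_C$. Its kernel, of rank $2$ and degree $2g+1$, would destabilize $F(B+c)$.

It follows that, for every $z$, the vectors $s_{B+\gamma}(z)$ span $s_B(z)^\perp$. In particular the direction of $s_B(z)$ varies with $B$. Hence, for every $z$, the vectors $s_A(z)$ with $A\in J$ span $F_z$.

\smallskip
\emph{Step 2: the curves $v_B$ and $v_{K-B}\circ\iota$ are projectively equivalent.}
For general $(B,x,z)$, let $\varphi(B;x,z)\colon C\to\bP^1$ be the projection of $v_B$ from the chord through $v_B(x)$ and $v_B(z)$. It is symmetric in $x$ and $z$. We write $\sim$ for equality up to an automorphism of the target.

Put $B'=B+c-x$, so that $B=B'+c-\iota x$. By \eqref{eEval}, the maps $\varphi(B;x,z)$ and $\varphi(B';\iota x,z)$ send a general point $y$ to the lines spanned by
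$$
s_{B+c-y}(z)\in s_B(z)^\perp/s_{B'}(z),\qquad s_{B'+c-y}(z)\in s_{B'}(z)^\perp/s_B(z)
$$
respectively. These two $2$-dimensional spaces are dual to each other, and by \eqref{eGamma} each of the two lines is the annihilator of the other. So
\begin{equation}\label{eShift}
\varphi(B;x,z)\sim\varphi(B+c-x;\iota x,z).
\end{equation}
Next put $B''=K-c+z-B$. By \eqref{eEven} we have $s_B(z)\parallel s_{B''}(z)$ and $s_{B+c-y}(z)\parallel s_{B''+c-\iota y}(z)$. Hence $\varphi(B;x,z)\sim\varphi(B'';\iota x,z)\circ\iota$. Applying \eqref{eShift} to the last argument, we obtain
$$
\varphi(B;x,z)\sim\varphi(K-B;\iota x,\iota z)\circ\iota.
$$
Thus $v_B$ and $v_{K-B}\circ\iota$ have the same projections from general chords.

Choose general points $x_1,\dots,x_4\in C$. For each of the two curves, take coordinates $X_1,\dots,X_4$ on $\bP^3$ for which the images of the $x_i$ are the coordinate points. Let $\{i,j,k,l\}=\{1,2,3,4\}$. The function $X_i/X_j$ on $C$ represents the projection from the chord $x_kx_l$, and it has a zero at $x_j$ and a pole at $x_i$. It is therefore the same for both curves up to a constant, which proves the assertion.

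\smallskip
\emph{Step 3: $F\cong\iota^*F$.}
The bundle $F'=\iota^*F$ is also stable and satisfies $(*)$. Its class in Lemma \ref{lSection} is $\iota^*c=c$, so it has the same line bundle $\cA$ as $F$. Denote by $s'$, $W'_B$ and $v'_B$ the objects attached to $F'$. Then $\sigma=(s,s')$ is a section of $(F\oplus F')\otimes\cP\otimes\cA^{-1}$.

For general $A$, the section $s'_A$ is proportional to $\iota^*s_{K-A}$. By Step 2 there is an isomorphism $\psi\colon W_B\to W'_B$ carrying $v_B$ to $v'_B$. Through $\sigma$, these curves are given by embeddings of one and the same line bundle as a subbundle of $W_B\otimes\cO_C$ and of $W'_B\otimes\cO_C$. After multiplying $\psi$ by a constant, all the sections $\sigma_{B+c-y}$ therefore lie in the graph of $\psi$. This graph has dimension $4$ and, for each $z$, contains a non-zero element vanishing at $z$. Hence the $\sigma_{B+\gamma}$ span a $3$-dimensional subspace $\Pi(B)$ of the generic fibre of $F\oplus F'$, and $\Pi(B)$ projects isomorphically onto the generic fibre of $s_B^\perp$.

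Let $A\in J$ and $\gamma_1,\gamma_2,\gamma_3\in\Gamma$ be general, and put $\Pi_i=\Pi(A+\gamma_i)$. By Step 1 the $s_{A+\gamma_i}$ are generically independent. So the $\Pi_i$ are distinct, and $\dim(\Pi_1\cap\Pi_2\cap\Pi_3)\le1$. For $i\ne j$, the space $\Pi_i\cap\Pi_j$ contains $\sigma_A$ and $\sigma_{A+\gamma_i+\gamma_j}$, which are independent, again by Step 1. It follows that $\Pi_1+\Pi_2$ has dimension $4$ and contains
$$
\Pi_3=(\Pi_3\cap\Pi_1)+(\Pi_3\cap\Pi_2).
$$
Thus $R(A)=\Pi_1+\Pi_2$ does not depend on the general pair $\gamma_1,\gamma_2$. Computing $R(A+\gamma_1+\gamma_2)$ with the pair $-\gamma_1,-\gamma_2$, we find that it equals $R(A)$. A sum of $2g$ general elements of $\Gamma$ is general in $\Pic^0(C)$, so $R(A)$ is independent of the general point $A$.

We obtain a rank $4$ subbundle $R\subset F\oplus F'$ in which all the $\sigma_A$ take their values. By the last assertion of Step 1, the projections of $R$ to $F$ and to $F'$ are surjective on every fibre. They are therefore isomorphisms.

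\smallskip
\emph{Step 4: the Weierstrass points.}
Since $F$ is simple, $\iota$ lifts to an involution $\Phi$ of $F$, which preserves $\langle\ ,\ \rangle$ up to sign. So the non-degenerate form $b=\langle\,\cdot\,,\Phi\,\cdot\,\rangle$ on $F_w$ is symmetric or alternating. Let $A$ be general and $B=A+w-c$. By \eqref{eEven}, the non-zero vectors
$$
\Phi s_A(w),\qquad s_{K-A}(w),\qquad s_B(w)
$$
are proportional. By \eqref{eGamma}, $s_A(w)$ is then $b$-isotropic, and its $b$-orthogonal is $s_B(w)^\perp$.

Suppose that $b$ is symmetric. The irreducible curve traced by the points $[s_{B+\gamma}(w)]$ then lies on the smooth quadric defined by $b$, and in the tangent plane at $[s_A(w)]$. So it lies in a line, contrary to Step 1.
\end{proof}

In rank $5$ the divisor $T$ leads to a contradiction. Stability is essential here, since one can add a trivial summand to the orthogonal examples of \cite{Pa2}.

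\begin{proposition}\label{pFive}
No stable bundle of rank $5$ satisfies $(*)$.
\end{proposition}
\begin{proof}
Suppose that $F$ is such a bundle. Its form is symmetric, and $H^0(F)=0$. Let $D=x_1+\dots+x_{g-1}$, where $(x_1,\dots,x_{g-1})$ is general in $C^{g-1}$; the points $x_i$ thus play symmetric roles. The divisor $T=\Theta$ is reduced, so $h^0(F(D))=2$.

\smallskip
\emph{Step 1: a non-zero section of $F(D)$ can vanish only at points of $D$.}
Let $Z\subset\Pic^{g-2}(C)$ be the locus where $H^0(F(L))\ne0$. By Lemma \ref{lSection} (2), $Z+C\ne J$. No divisor is invariant under all the translations in $C-C$, so $\dim Z\le g-2$.

Suppose that $D-z$ belongs to a component $Z_1$ of $Z$. Since $D$ is general in $\Theta$, we must have $Z_1+C=\Theta$. Thus $D-z+x$ is effective for all $x\in C$. By Riemann--Roch, $D-z$ is effective, and so $z\in D$.

In particular $s_D$ vanishes nowhere. Otherwise it would vanish on the whole of $D$ by symmetry, and it would give a section of $F$. The same holds for $s_{K-D}$. Moreover $D-c\notin Z$, so $s_{D-c+y}(y)\ne0$ for general $y$.

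\smallskip
\emph{Step 2: the curve is hyperelliptic.}
Complete $s_D$ to a basis $s_D,u$ of $H^0(F(D))$. As $s_D$ vanishes nowhere, $s_D\wedge u\ne0$. By Step 1 and symmetry, the divisor of zeros of $s_D\wedge u$ is $jD$ for some $j\ge0$. The two sections determine a rank $2$ subbundle $Y\subset F$, with
$$
\det Y^\perp=\det Y=(j-2)D.
$$
Stability gives $j\le1$. By Lemma \ref{lOrth} we can apply Lemma \ref{lClifford} with $B=D$ and $X=Y^\perp$. We obtain that $C$ is hyperelliptic, $j=1$ and $2c=H$. Since $K-D=\iota D$, we also obtain
\begin{equation}\label{ePetri}
\langle s_{\iota D},H^0(F(D))\rangle=0.
\end{equation}

\smallskip
\emph{Step 3: an isotropic line subbundle.}
As $j=1$, each $H^0(F(D-x_i))$ is a line in $H^0(F(D))$. These lines do not all coincide, because $H^0(F)=0$. Hence $g\ge3$, and by symmetry they are pairwise distinct.

The image of $H^0(F(D))$ in $F_{x_1}$ is a line. For each $i\ne1$ it is also the image of $H^0(F(D-x_i))$, so it does not depend on $x_i$. It therefore depends on $x_1$ alone. In this way we obtain a line subbundle $\Lambda\subset F$, independent of $D$, which contains the polar parts of all sections of $F(D)$.

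Let $z$ be general. The divisor $D_1=\iota D-\iota x_1+z$ is a general effective divisor of degree $g-1$, so $s_{D_1}(z)$ spans $\Lambda_z$. By \eqref{eResidue}, the sections of $F(D)$ are orthogonal to $\Lambda$ at $z$. Hence they take their values in $\Lambda^\perp$. Since $s_D(x_1)$ spans $\Lambda_{x_1}$, it follows that $\Lambda\subset\Lambda^\perp$.

\smallskip
\emph{Step 4: $V=\Lambda^\perp/\Lambda$ is trivial and $\Lambda\cong\cO_C(-c)$.}
The bundle $V$ is orthogonal of rank $3$ and degree $0$. Put $\ell=-\deg\Lambda\ge1$. The coboundary map
$$
\partial\colon H^0(V)\longrightarrow H^1(\Lambda)=H^0(K-\Lambda)^*
$$
is injective, because $H^0(F)=0$. Its target has dimension $g-1+\ell$. Let $\overline D\subset H^1(\Lambda)$ be the span of the evaluations at the $x_i$, that is, the kernel of $H^1(\Lambda)\to H^1(\Lambda(D))$. As the $x_i$ are general, $\dim\overline D=g-1$ and $H^0(\Lambda(D))=0$. By Step 3, reduction modulo $\Lambda$ identifies
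\begin{equation}\label{ePlane}
H^0(F(D))=\partial^{-1}(\overline D)\subseteq H^0(V).
\end{equation}
The evaluations at general points span $H^1(\Lambda)$. So $\overline D$ meets the fixed subspace $\partial H^0(V)$ in dimension $\max\{0,h^0(V)-\ell\}$, and therefore $h^0(V)=\ell+2$.

Let $V'\subseteq V$ be the subsheaf generated by the global sections. Stability of $F$ gives $\deg V'\le\ell-1$, while $h^0(V')\le\deg V'+\operatorname{rk}V'$. Hence $V'$ has rank $3$. Since $\deg V=0$, we get $V\cong\cO_C^{\oplus3}$ and $\ell=1$.

Write $\Lambda=\cO_C(-c_1)$. For general $A\in J$ we now have $H^0(\Lambda^\perp(A))=0$. Thus, for general $L\in\Pic^{g-2}(C)$, the projection $F\to F/\Lambda^\perp=\cO_C(c_1)$ induces a non-zero map
$$
\cO_C(2L-2K+c)\cong\cV_L\longrightarrow p_{2*}\big(p_1^*\cO_C(L+c_1)\otimes\cO(\Delta)\big)\cong\cO_C(L+c_1-K).
$$
At each of the $g$ points $x$ of the divisor in $|K-L|$, the class $L+x$ is general in $\Theta$. By Step 3, the map vanishes at these points. By degree it has no other zeros, and so $c_1=c$.

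\smallskip
\emph{Step 5: an alternating form of odd rank.}
Since $\iota^*c=c$, the involution $\iota$ acts on the $g$-dimensional space $H^0(K+c)$. Identify $H^0(V)\cong\bC^3$ with its dual by means of the form. The transpose of $\partial$ is then a surjection $\tau\colon H^0(K+c)\to H^0(V)$, and the bilinear form
$$
Q(\zeta,\zeta')=\langle\tau\zeta,\tau\iota\zeta'\rangle
$$
on $H^0(K+c)$ has rank $3$.

Let $\zeta_D\in H^0(K+c)$ be the non-zero section, unique up to a scalar, which vanishes on $D$. By \eqref{ePlane},
$$
H^0(F(D))=(\tau\zeta_D)^\perp,\qquad H^0(F(\iota D))=(\tau\iota\zeta_D)^\perp.
$$
By \eqref{ePetri}, the non-zero vector $s_{\iota D}$ of the second plane is proportional to $\tau\zeta_D$. Hence $Q(\zeta_D,\zeta_D)=0$.

The rational map $D\mapsto[\zeta_D]$ from the $(g-1)$-st symmetric product of $C$ to $\bP^{g-1}$ has finite fibres, so it is dominant. Thus $Q$ is alternating. This is impossible for a form of rank $3$.
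\end{proof}

An orthogonal bundle of odd rank acquires trivial determinant when twisted by its own determinant. By Lemma \ref{lSection} and Proposition \ref{pFive}, every stable orthogonal bundle of rank $3$ or $5$ therefore has a theta divisor. We can now deal with symmetric powers.

\begin{theorem}\label{tSmall}
Let $\cE$ be a semistable bundle of rank $2$ on $C$, and let $n\le4$ with $n\deg\cE$ even. Then $S^n\cE$ has a theta divisor. Consequently Theorem A holds.
\end{theorem}
\begin{proof}
If $\cE$ is strictly semistable, $S^n\cE$ is an iterated extension of line bundles of the same degree, and the assertion is clear. By Proposition \ref{pRaynaud} we may thus assume that $\cE$ is stable and $n\ge2$. If $n=3$ we twist $\cE$ so that its determinant is trivial, and put $F=S^3\cE$. Otherwise we put $F=S^n\cE\otimes(\det\cE)^{-n/2}$.

By the theorem of Narasimhan and Seshadri \cite{NS}, $F$ is the unitary flat bundle with fibre $S^n\bC^2$ associated with a representation of $\pi_1(C)$ in $SU(2)$ if $n=3$, and in $PU(2)$ if $n$ is even. Its stable summands correspond to the irreducible summands of $S^n\bC^2$. It has trivial determinant and a flat non-degenerate form, which is skew for $n=3$ and symmetric otherwise. The case $n=2$ follows from Lemma \ref{lSection}.

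Let $n=4$. A summand of rank at least $3$ is the only one of its rank, so the form is non-degenerate on it. Hence the summands of rank $1$, $2$, $3$ and $5$ have theta divisors. Suppose that there is a summand of rank $4$. Then the monodromy group $G\subset PU(2)$ preserves a line in $S^4\bC^2$, hence a non-empty set of at most four points of $\bP^1$. If there are at most two points, $G$ has an abelian subgroup of index at most $2$. Otherwise $G$ embeds in $\mathfrak S_4$. In neither case does $G$ have an irreducible representation of dimension $4$, a contradiction.

Let $n=3$. There is no summand of rank $3$, since the skew form would be non-degenerate on it. By Proposition \ref{pRaynaud} we may assume that $F$ is stable. Suppose that it has no theta divisor, and let $\Phi$ be the involution given by Proposition \ref{pFour}. It is flat, as is every holomorphic map between unitary flat bundles.

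Consider the group formed by the deck transformations of the universal cover of $C$ and by the lifts of $\iota$. By means of $\Phi$, the monodromy representation on $S^3\bC^2$ extends to this group. Since $C/\iota=\bP^1$, the group is generated by involutions $t_i$, each fixing a point over a Weierstrass point, and $\pi_1(C)$ is generated by the products $t_it_j$.

The forms $b_i=\langle\,\cdot\,,t_i\,\cdot\,\rangle$ are non-degenerate and alternating, and $b_i(u,t_it_ju')=b_j(u,u')$. So the characteristic polynomial of $t_it_j$ is, up to a constant, the square of the pfaffian of the pencil spanned by $b_i$ and $b_j$. The eigenvalues of $t_it_j$ have the form $\lambda^3,\lambda,\lambda^{-1},\lambda^{-3}$, and they coincide in pairs only if $\lambda^4=1$. Hence $(t_it_j)^2$ acts as a scalar, and the images of the $t_i$ in $PGL(S^3\bC^2)$ commute.

The image of $\pi_1(C)$ in $PU(2)$ is thus an elementary abelian $2$-group, so it has order at most $4$. The image in $SU(2)$ then has order at most $8$, and it cannot act irreducibly on $S^3\bC^2$. This contradicts the stability of $F$.

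Theorem A now follows from Proposition \ref{pCriterion}, together with \cite[Theorem 2.1]{ACM} for $e>0$.
\end{proof}

\section{Ulrich line bundles and theta divisors on arbitrary curves}\label{sGeneral}

In this section $a$ is arbitrary and we prove Theorem B. We exhibit complete families of rank $2$ bundles all of whose symmetric powers have theta divisors. We then show that an exceptional locus of small codimension would have to meet them.

In order to cover the whole of \cite[Proposition 3.10]{ACCMT}, we also allow slopes in $\frac12+\mathbb Z$. Following that paper, we say that a bundle $F$ of such a slope \emph{has a theta divisor} if $F\otimes V$ has no cohomology for some semistable bundle $V$ of rank $2$. We put
$$
\Sigma_n(d)=\{\ \cE\in U(2,d)\ \mid\ S^n\cE\text{ has no theta divisor}\ \}.
$$
As in the proof of Theorem \ref{tSmall}, this set consists of stable bundles. It is closed by semicontinuity, and it is invariant under twisting by $\Pic^0(C)$.

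The bundles in the next lemma are those of Narasimhan and Ramanan \cite{NR1}. For the relation between such bundles and symmetric powers see also \cite{Ki}.

\begin{lemma}\label{lPrym}
Let $q\colon\widetilde C\to C$ be a connected \'etale double cover and $N$ a line bundle of degree $1$ on $\widetilde C$. Then $\cE=q_*N$ is stable of degree $1$, and $S^n\cE$ has a theta divisor for every $n$.
\end{lemma}
\begin{proof}
Let $t$ be the covering involution. For every line bundle $M$ on $\widetilde C$, the bundle $q_*M$ is semistable of degree $\deg M$, because $q^*q_*M=M\oplus t^*M$. In particular $\cE$ is stable.

We have $q^*S^n\cE=\bigoplus_{j=0}^nN_j$, where $N_j=N^{n-j}\otimes t^*N^j$, and $t$ exchanges $N_j$ with $N_{n-j}$. By descent, $S^n\cE$ is the direct sum of the bundles $q_*N_j$ with $j<n/2$ and, if $n$ is even, of a line bundle of degree $n/2$.

For $n$ even we conclude by Proposition \ref{pRaynaud}. For $n$ odd, let $M$ be general of degree $2g-2-n$. The curve $\widetilde C$ has genus $2g-1$, so none of the bundles
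$$
q_*N_j\otimes q_*M\cong q_*\big((N_j\oplus t^*N_j)\otimes M\big)
$$
has cohomology. We can therefore take $V=q_*M$.
\end{proof}

\begin{theorem}\label{tCodim}
For every curve $C$ of genus $g\ge2$ and every $n$, each component of $\Sigma_n(d)$ has codimension at least $g$ in $U(2,d)$ if $d$ is odd, and at least $g+1$ if $d$ is even.
\end{theorem}
\begin{proof}
We may assume that $d\in\{0,1\}$. Let $Y$ be a component of $\Sigma_n(d)$, of codimension $k$. Fix $m\ge k+1$, and let $\cU$ be the stack of bundles of rank $2$ and degree $d$ whose line subbundles have degree at most $m$. It is the quotient of a smooth variety by a general linear group. The closure $\cY\subseteq\cU$ of the preimage of $Y$ has a class $[\cY]\in H^{2k}(\cU,\mathbb Q)$. The semistable bundles in $\cY$ are those of $Y$.

By Atiyah and Bott \cite{AB}, the rational cohomology ring of the stack of all bundles of rank $2$ and degree $d$ is generated by the K\"unneth components of the Chern classes of the universal bundle. It surjects onto the cohomology of every open union of Harder--Narasimhan strata, such as $\cU$.

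Let $\eta\in H^2(C)$ be the class of a point. Consider a family of bundles in $\cU$, parametrized by a smooth projective variety $Z$, whose Chern classes on $C\times Z$ have the form
\begin{equation}\label{eChern}
c_1=d\eta,\qquad c_2=\eta\lambda,\qquad\lambda\in H^2(Z).
\end{equation}
The only non-zero K\"unneth component of positive degree is $\lambda$. Hence there is a rational number $\varepsilon$, independent of the family, such that
\begin{equation}\label{ePull}
[\cY]|_Z=\varepsilon\lambda^k.
\end{equation}

We first prove that $\varepsilon>0$, using products of the Hecke curves of \cite{NR2}. Let $\cE$ be a smooth point of $Y$. Given $x\in C$ and a line $l\subset\cE_x$, let $\cE'\supset\cE$ be obtained by allowing a simple pole at $x$ in the direction $l$. The subsheaves of $\cE'$ of colength one at $x$ form a $\bP^1$ through $\cE$. If $z$ is a local coordinate at $x$ and $e_1,e_2$ is a local frame of $\cE$ with $e_1(x)\in l$, the nearby members are generated by $e_1$ and $e_2+te_1/z$. So the tangent vector of this curve at $\cE$ is the element
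$$
\vartheta\longmapsto\operatorname{tr}\big(\vartheta(x)\nu_l\big)
$$
of $H^1(\End_0\cE)=H^0((\End_0\cE)(K))^*$, where $\nu_l$ is a nilpotent endomorphism of $\cE_x$ with image $l$.

Nilpotent matrices span $\mathfrak{sl}_2$. Thus these vectors span $H^1(\End_0\cE)$, even when finitely many points $x$ are excluded. The tangent space to $Y$ at $\cE$ contains $H^1(\cO_C)$, because $Y$ is invariant under twists. We can therefore choose distinct points $x_1,\dots,x_k$ and lines $l_1,\dots,l_k$ whose vectors span a complement of that tangent space in $H^1(\End\cE)$.

Let $\cE_0\supset\cE$ be obtained by allowing all $k$ poles. Take a smooth connected variety $M$ with a family $(\cE_t)_{t\in M}$ containing $\cE_0$, such that the classifying map to the stack of bundles is smooth. After shrinking $M$, the line subbundles of each $\cE_t$ have degree at most $m$. Let $\mathcal Z\to M$ be the $(\bP^1)^k$-bundle which parametrizes the subsheaves of $\cE_t$ with quotient $\bigoplus\cO_{x_i}$. The map $\mathcal Z\to\cU$ is smooth, because both projections of the Hecke correspondence are $(\bP^1)^k$-bundles.

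The preimage $Y'\subseteq\mathcal Z$ of $\cY$ is therefore reduced of pure dimension $\dim M$, and it represents the pull-back of $[\cY]$. It is proper over $M$. By the choice of the $x_i$ and $l_i$, it is \'etale over $M$ at the point $\cE\subset\cE_0$. So $Y'\to M$ has positive degree, and this degree is the integral of $[\cY]$ over a fibre $Z=(\bP^1)^k$.

The family on $C\times Z$ is the kernel of a surjection
$$
\cE_t\boxtimes\cO_Z\longrightarrow\bigoplus_i\cO_{x_i}\boxtimes\cO_Z(H_i),
$$
where $H_i$ is the class of a point of the $i$-th factor. It satisfies \eqref{eChern} with $\lambda=\sum H_i$. By \eqref{ePull} we get $k!\,\varepsilon>0$.

Now let $d=0$, and consider the family $L\oplus L^{-1}$ over $Z=\Pic^0(C)$. A normalized Poincar\'e bundle has first Chern class $\gamma\in H^1(C)\otimes H^1(Z)$ with $\gamma^2=-2\eta\theta$, where $\theta$ is the principal polarization (see \cite[Chapter VIII]{ACGH}). Thus \eqref{eChern} holds with $\lambda=2\theta$.

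If $d=1$, take a cover $q$ as in Lemma \ref{lPrym}. Let $Z\subset\Pic^1(\widetilde C)$ be a translate of its Prym variety, which has dimension $g-1$, and consider the family $q_*N$ with $N\in Z$. A normalized Poincar\'e bundle on $\widetilde C\times Z$ has class $\widetilde\eta+\widetilde\gamma$, with $\widetilde\gamma^2=-2\widetilde\eta\,\widetilde\theta|_Z$. Moreover $q_*\widetilde\gamma=0$, since the norm map is constant on $Z$. As $q$ is \'etale, the family has Chern character
$$
q_*\exp(\widetilde\eta+\widetilde\gamma)=2+\eta-\eta\,\widetilde\theta|_Z.
$$
So \eqref{eChern} holds with $\lambda=\widetilde\theta|_Z$.

In both cases $\lambda$ is ample. In both cases the family consists of semistable bundles outside $\Sigma_n(d)$, by Lemma \ref{lPrym} when $d=1$, so it does not meet $\cY$. Then \eqref{ePull} gives $\lambda^k=0$, that is, $k>\dim Z$.
\end{proof}

\begin{corollary}\label{cStrata}
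Let $-g\le e<0$. For every $n$, the set $\Sigma_n(-e)\cap U_e$ has codimension at least $\min\{1-e,g\}$ in $U_e$. In particular \cite[Proposition 3.10]{ACCMT} is valid on every curve of genus $g\ge2$, and Theorem B holds.
\end{corollary}
\begin{proof}
By \cite[Proposition 3.1]{LN}, $U_e$ is non-empty and irreducible, of codimension $\max\{0,g-1+e\}$ in $U(2,-e)$. The first assertion thus follows from Theorem \ref{tCodim}. For Theorem B, take $\Sigma=\Sigma_{a-1}(-e)$ and apply Proposition \ref{pCriterion}.
\end{proof}

For instance, if $g=2$ then $\Sigma_n(2)$ is a finite union of orbits of $\Pic^0(C)$. So, for a given curve of genus $2$ and a given $a$, Question \ref{q} has a positive answer for all but finitely many surfaces with even invariant.

\section{Stable rank $2$ Ulrich bundles}\label{sRank}

It remains to consider the case where $e$ is odd and $a$ is even, in which there are no Ulrich line bundles. We use the Serre construction, as in \cite{ACM} and \cite[Section 4]{ACCMT}. The theta divisors found above allow us to split the degree on the fibres almost evenly, and this removes the conditions on $\mathfrak b$.

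\begin{proposition}\label{pRankTwo}
Let $e<0$ be odd, and let $h=aC_0+\mathfrak bf$ be very ample on $S=\bP(\cE)$ with $a$ even. Assume that $S^n\cE$ has a theta divisor for every even $n\le a/2$. Then $S$ carries a $\mu$-stable special Ulrich bundle with respect to $\cO_S(h)$.
\end{proposition}
\begin{proof}
Write $a-2=n_1+n_2$ with $n_1,n_2\ge0$ even and $n_1-n_2\in\{0,2\}$. Then $n_1\le a/2$. Let $\mathfrak u$ be a general divisor class on $C$ of degree $g-1+n_1e/2$, and put
$$
D_1=n_1C_0+\mathfrak uf,\qquad D_2=K_S+h-D_1.
$$
The cohomology of $\cO_S(D_i)$ is that of $\pi_*\cO_S(D_i)$, which is a general twist of $S^{n_i}\cE$. For $i=1$ this twist has slope $g-1$, so $\cO_S(D_1)$ has no cohomology. For $i=2$ its slope is
$$
g-1+\deg\mathfrak b-\frac{ae}2=g-1+\frac{h^2}{2a}>g-1,
$$
so $\cO_S(D_2)$ has no higher cohomology. If $Z$ is a general set of $h^0(\cO_S(D_2))$ points, then $\cI_Z(D_2)$ has no cohomology.

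The divisor $K_S+D_2-D_1$ has negative degree on the fibres, so it is not effective. The Cayley--Bacharach condition is thus empty, and by \cite[Theorem 5.1.1]{HL} there is a locally free extension
$$
0\longrightarrow\cO_S(D_1)\longrightarrow\cG\longrightarrow\cI_Z(D_2)\longrightarrow0.
$$
The bundle $\cG$ has no cohomology. By Serre duality, neither has $\cG(-h)\cong\cG^*(K_S)$. Hence $\cG(h)$ is a special Ulrich bundle.

A rank $2$ Ulrich bundle which is not $\mu$-stable contains an Ulrich line bundle \cite[Theorem 2.9]{CH}. There are none here, by Proposition \ref{pCriterion}.
\end{proof}

\begin{corollary}\label{cRank}
Theorem C holds. Moreover, if $e<0$ is odd and $a\in\{6,8,10\}$, the minimal rank of an Ulrich bundle is $2$ on every surface with invariant $e$.
\end{corollary}
\begin{proof}
By Corollary \ref{cStrata}, a very general $\cE\in U_e$ lies in none of the sets $\Sigma_n(-e)$. For such a bundle, Propositions \ref{pCriterion} and \ref{pRankTwo} give the minimal rank for all polarizations at once.

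For arbitrary $\cE\in U_e$, Theorem \ref{tSmall} provides the theta divisors required by Proposition \ref{pCriterion} when $a\le5$, and those required by Proposition \ref{pRankTwo} when $a\le10$.
\end{proof}

\end{document}
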